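# The Speed of Social Learning from Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents choose in sequence between two options. Each sees a private signal and the number of predecessors who chose each option, but not the order of their choices. With unbounded signals, such a society is known to learn. We determine how fast. For every signal whose log-likelihood ratio has a positive log-concave density, the $n$th agent errs with probability $n^{-\gamma^*+o(1)}$, where $\gamma^*$ is the critical parameter of an explicit Riccati equation. No observation structure that reveals the counts has a smaller exponent. With uniformly distributed private beliefs the error is of exact order $n^{-1/2}$, compared with $1/n$ when agents see only the most recent action. Whether the expected number of mistakes is finite depends on more than the tails of the signal distribution.

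## 1 Introduction

Much of what people know about the choices of others comes as a total. A shopper sees how many units of each product have sold, and a programmer sees how often each library has been downloaded. A total covers every past decision but hides their order.

How much does hiding the order slow learning? When the history is public, a wrong herd can be overturned by one person. An agent who breaks with a long run must have strong evidence, and her successors respond accordingly. In a total, her choice looks exactly like an uninformed mistake made at the very beginning. Her successors discount it, and a wrong majority has to be worn down gradually. How much they discount it depends on how common mistakes are, which in turn depends on how quickly wrong majorities disappear. The speed of learning must therefore be found as part of the equilibrium.

We study this question in the canonical model with two states, two actions and rational agents, using the observation structure of Callander and Hörner (2009): agents see only the two counts. Existing results show that the error probability tends to zero when signals are unbounded, but give no rate.

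Our main result identifies the rate for all log-concave signals. From the signal distribution we form a scalar differential equation with a parameter $\gamma$. The learning exponent $\gamma^*$ is the largest $\gamma$ for which the equation has a solution that stays between zero and one. The error probability is $n^{-\gamma^*+o(1)}$. It is within constant factors of $n^{-\gamma^*}$ whenever $\gamma^*$ is below the limit imposed by the signal's tails. The upper bound continues to hold if agents see anything else in addition to the counts.

We draw two consequences. First, when private beliefs have a symmetric Beta distribution, hiding the order halves the exponent exactly. Second, we obtain a criterion for the expected number of mistakes to be finite. Rosenberg and Vieille (2019) show that, when agents see either the whole history or the last action, this is decided by the tails of the belief distribution. With counts, no condition on the tails can decide it.

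The counts form an urn process whose transition probabilities are determined by the law of the process itself. We do not solve for that law. Instead we construct two quantities that move monotonically in equilibrium, one for each bound. Both come from the same differential equation, which is why the bounds match.

### 1.1 Related Literature

The sequential model is due to Banerjee (1992) and Bikhchandani, Hirshleifer, and Welch (1992). Smith and Sørensen (2000) identify the role of unbounded signals. Callander and Hörner (2009) study observation of counts and show that following the minority can be optimal. Smith and Sørensen (2020) prove learning from unordered samples by comparing each agent with an imitator of a random predecessor. Zhao (2026) extends this argument to selectively displayed counts, with full counts as a special case. Our contribution is the sharp rate.

Rates are known for other observation structures. Lobel, Acemoglu, Dahleh, and Ozdaglar (2009) treat agents who see the last action or one random action. Hann-Caruthers, Martynov, and Tamuz (2018) and Rosenberg and Vieille (2019) treat the full history. These analyses rest on a low-dimensional recursion for a belief or an error probability. With counts, the recursion at date $n$ involves $n+1$ interacting beliefs.

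Summary statistics also appear in models with different economics. Guarino, Harmgart, and Huck (2011) let agents count only one action. Larson (2015) derives rates with continuous actions and normal signals. Acemoglu, Makhdoumi, Malekian, and Ozdaglar (2022) study ratings left by heterogeneous buyers. Arieli, Babichenko, and Mueller-Frank (2021) study naive agents who see counts.

Several ideas in the proofs have precedents. That log-concavity makes posteriors monotone is due to Smith, Sørensen, and Tian (2021). Bounding outcomes over all additional information is in the spirit of Bergemann and Morris (2016). Our lower bound is an entropy inequality of the kind used for numerical schemes for conservation laws (Bouchut, 2003). The comparison arguments for the Riccati equation are classical (Hartman, 1964). We prove the versions we need.

## 2 Model

The state $\theta\in\{0,1\}$ has a uniform prior, and $\mathbb P_\theta$ denotes probability conditional on it. Agents $n=1,2,\dots$ each make a decision $d_n\in\{0,1\}$ and want it to equal $\theta$. Let $I_n$ and $J_n$ be the numbers of ones and zeros among the first $n$ decisions. Agent $n$ observes $(I_{n-1},J_{n-1})$ and a private signal.

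Signals are i.i.d. given the state. We identify a signal with its log-likelihood ratio $S$ in favor of state $0$. Let $F_\theta$ and $f_\theta$ be the distribution function and density of $S$ in state $\theta$, so that
$$f_0(\ell)=e^{\ell}f_1(\ell).$$
**Throughout, we assume that $f_1$ is positive on $\mathbb R$ and log-concave.** The same then holds for $f_0$.

The *tail exponents* are
$$\alpha_-=\lim_{\ell\to-\infty}(\log f_1)'(\ell),\qquad \alpha_+=-\lim_{\ell\to\infty}(\log f_0)'(\ell),\qquad \alpha=\max\{\alpha_-,\alpha_+\}\in(0,\infty],$$
with one-sided derivatives where necessary. A larger $\alpha$ means that very strong signals are rarer.

We measure learning by the error probability $e_n=\mathbb P(d_n\ne\theta)$ and the total number of mistakes $W=\#\{n:d_n\neq\theta\}$. Following Rosenberg and Vieille (2019), learning is *efficient* if $\mathbb E W=\sum_n e_n$ is finite.

### 2.1 Discussion of Assumptions

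Positivity of the density makes signals unbounded. Log-concavity implies that the belief an observer holds after seeing an action is increasing in the belief held before it. Gaussian signals satisfy the assumption, with $\alpha=\infty$. So do *Beta signals*, for which the private belief $1/(1+e^S)$ has the $\mathrm{Beta}(\alpha,\alpha)$ distribution. Their tail exponent is $\alpha$, and $\alpha=1$ is the standard example of uniform beliefs.

### 2.2 Equilibrium

An agent whose social information gives log-odds $\ell$ for state $1$ chooses $1$ when $S<\ell$. This has probability $F_\theta(\ell)$ in state $\theta$.

Let $w(i,j)=(u,v)$ collect the probabilities that the counts pass through $(i,j)$ in states $1$ and $0$, respectively. For $w=(u,v)$ with log-odds $\ell=\log(u/v)$, put
$$w^1=(uF_1(\ell),\,vF_0(\ell)),\qquad w^0=w-w^1 .$$
Then $w(0,0)=(1,1)$ and
$$w(i,j)=w^1(i-1,j)+w^0(i,j-1),\tag{1}$$
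where a term with a negative index is omitted. Ties have probability zero, so (1) describes the essentially unique equilibrium.

## 3 The Learning Exponent

We first define a number from the signal distribution alone, and then show that it governs equilibrium learning.

### 3.1 Sustainable Exponents

Let
$$D=F_1-F_0>0,\qquad a=f_1/D,\qquad b=f_0/D .$$
Here $D(\ell)$ measures how much a decision responds to the state. The ratios $a$ and $b$ compare its response to social information with its response to the state.

**Definition 1.** A number $\gamma\ge0$ is *sustainable* if the equation
$$(1+\gamma)\,z'=z(1-z)-\gamma\big(a(\ell)z+b(\ell)(1-z)\big)\tag{2}$$
has a solution $z:\mathbb R\to(0,1)$. The *learning exponent* $\gamma^*$ is the supremum of the sustainable numbers.

**Proposition 1.** *The sustainable numbers form the interval $[0,\gamma^*]$, and $\gamma^*\le1/\alpha$. If $\alpha<\infty$, then $\gamma^*\ge 1/(2\sup(a+b))>0$.*

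For $\gamma>0$, the right side of (2) is negative at both $z=0$ and $z=1$. A solution survives only if the logistic term keeps it from being pushed out through zero, and this becomes harder as $\gamma$ grows.

### 3.2 Equilibrium Speed

Our first theorem applies to every observation structure that reveals the counts.

**Theorem 1.** *Suppose each agent observes the counts, her signal, and any further information that is independent of her signal given the state. There is a constant $C$, depending only on the signal distribution, such that in every equilibrium and for all $n\ge 1$,*
$$e_n\le Cn^{-\gamma^*}\qquad\text{and}\qquad \mathbb P(W\ge n)\le Cn^{-\gamma^*}.$$

This does not follow from a bound for counts alone. Extra information helps the agent who receives it, but it can make her decision less useful to her successors.

Our main result is that the guarantee is attained when agents see nothing else.

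**Theorem 2.** *Suppose agents observe only the counts and their signals. Then*
$$e_n=n^{-\gamma^*+o(1)}\qquad\text{and}\qquad \mathbb P(W\ge n)=n^{-\gamma^*+o(1)}.$$
*If $\gamma^*<1/\alpha$, both quantities lie between positive constant multiples of $n^{-\gamma^*}$.*

The two cases correspond to two bottlenecks. A unanimous wrong run lasts $n$ periods with probability at least $n^{-1/\alpha-o(1)}$, whether or not the order is visible. When $\gamma^*=1/\alpha$, the wait for a first dissenter already accounts for the exponent. When $\gamma^*<1/\alpha$, the binding constraint is the time that dissent takes to change the totals.

## 4 Consequences for Disclosure

### 4.1 The Cost of Hiding the Order

For Beta signals, $a+b$ is constant and (2) has a constant solution.

**Corollary 1.** *For $\mathrm{Beta}(\alpha,\alpha)$ signals, $\gamma^*=1/(2\alpha)$, and $e_n$ is of exact order $n^{-1/(2\alpha)}$.*

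With the same signals, agents who see only their immediate predecessor err with probability $O(n^{-1/\alpha})$ (Lobel et al., 2009). Displaying the latest choice is therefore eventually far better than displaying the total of all choices. With uniform beliefs, reaching error $\varepsilon$ takes on the order of $1/\varepsilon$ agents under the first policy and $1/\varepsilon^2$ under the second.

### 4.2 Efficiency

**Corollary 2.** *Learning from counts is efficient if $\gamma^*>1$. It is inefficient if $\gamma^*\le1$, except possibly when $\gamma^*=\alpha=1$. For Beta signals, it is efficient if and only if $\alpha<1/2$.*

By comparison, the criterion of Rosenberg and Vieille (2019) says that Beta signals give efficient learning from the full history, or from the last action, exactly when $\alpha<1$. One might hope to adapt their criterion by moving the threshold. The next result rules this out.

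**Proposition 2.** *For every $\alpha\in(0,\infty)$ and $\gamma<1/\alpha$, there is a log-concave signal with $\gamma^*\ge\gamma$ whose densities are asymptotically proportional, in both tails, to those of the $\mathrm{Beta}(\alpha,\alpha)$ signal.*

Thus for each $\alpha\in[1/2,1)$ there are two signals with proportional tails, of which exactly one gives efficient learning from counts.

## 5 Overview of Techniques

**The equation.** The following heuristic explains (2) but is not used in the proofs. Suppose that, for large $n$, an agent holds log-odds $\ell$ when the share of ones is $x(\ell)$. The share drifts toward $F_1(\ell)$ in state $1$ and toward $F_0(\ell)$ in state $0$. It moves in the right direction in both states when $x=zF_1+(1-z)F_0$ with $0<z<1$. Now ask that the probability of each interior range of shares decay like $n^{-\gamma}$. The continuum version of (1), together with Bayes' rule, then reduces to (2).

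**The upper bound.** From a solution of (2) we build a penalty that depends on the state and the counts. It is at least of order $n^\gamma$ when the majority is wrong. Its expected change is nonpositive *whatever belief the current agent holds*, so we never need to compute her belief.

**The lower bound.** In (1), each vector $w$ is split by a decision, and pieces from neighboring counts are merged. From the same solution we build a function $\eta(w)$, homogeneous of degree $1/(1+\gamma)$, whose sum over the counts cannot decrease over time. For uniform beliefs, $\eta=(uv)^{1/3}$. There are only $n+1$ possible counts at date $n$, so the two conditional distributions must keep a substantial overlap. Theorem 1 locates this overlap well enough to turn it into a bound on errors.

## 6 Concluding Discussion

We have determined the exponent of learning from counts for log-concave signals, and shown that it is the smallest exponent among observation structures that reveal the counts. Two questions remain. When $\gamma^*=1/\alpha$, we do not identify the subpolynomial factor. This case includes Gaussian signals, for which $\gamma^*=0$. Also, both bounds use log-concavity, so they do not cover the sharply heterogeneous information that generates minority wisdom in Callander and Hörner (2009).

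## Appendix: Proofs

Write $\bar F_\theta=1-F_\theta$ and $r=e^\ell$, so that $b=ra$. The positive constants $c$ and $C$ may change from line to line.

Exchanging the two states replaces $(\ell,z,a,b)$ by $(-\ell,1-z,b,a)$ and preserves the form of (2). "By symmetry" refers to this exchange. The signal itself need not be symmetric.

### A.1 Preliminaries and Proof of Proposition 1

Let $\rho_1=rF_1/F_0$ and $\rho_0=r\bar F_1/\bar F_0$. If $w$ has log-odds $\ell$, then $\rho_d(\ell)$ is the ratio of the two coordinates of $w^d$.

**Lemma 1.**

1. *Each $f_\theta/F_\theta$ is nonincreasing and each $f_\theta/\bar F_\theta$ is nondecreasing.*
2. *As $\ell\to-\infty$, both $f_1/F_1$ and $a$ tend to $\alpha_-$. As $\ell\to\infty$, $b\to\alpha_+$. If $\alpha<\infty$, then $a$ and $b$ are bounded, and $b(-\infty)=a(\infty)=0$.*
3. *The functions $\rho_1$ and $\rho_0$ are nondecreasing, and $f_1/\bar F_1<1+b$.*

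*Proof.* We have $F_1(\ell)/f_1(\ell)=\int_0^\infty f_1(\ell-t)/f_1(\ell)\,dt$. By log-concavity, the integrand is nondecreasing in $\ell$ and tends to $e^{-\alpha_-t}$ as $\ell\to-\infty$. The other ratios in part 1 are handled in the same way. Since $F_0\le rF_1$, we have $D/F_1\to1$ at $-\infty$. Together with $b=ra$ and symmetry, this proves part 2.

For part 3, note that $1/\rho_1(\ell)=\mathbb E_1[e^{-(\ell-S)}\mid S\le\ell]$. The conditional density of $\ell-S$ is proportional to $f_1(\ell-t)$ on $t>0$. By log-concavity, it increases with $\ell$ in the likelihood-ratio order. So $\rho_1$ is nondecreasing, and by symmetry so is $\rho_0$. Finally, $(\log\rho_0)'\ge0$ says that $f_1/\bar F_1\le1+f_0/\bar F_0$, and $\bar F_0>D$. ∎

Write (2) as $z'=H_\gamma(\ell,z)$. For $z\in[0,1]$, $H_\gamma$ is decreasing in $\gamma$. For $\gamma>0$, it is negative at $z=0$ and $z=1$.

**Lemma 2.** *Let $\gamma>0$. If $y:\mathbb R\to[0,1]$ is continuous and piecewise $C^1$ with $y'\le H_\gamma(\ell,y)$, then $\gamma$ is sustainable.*

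*Proof.* By comparison, the solution with $z(-L)=1$ stays between $y$ and $1$ on $[-L,\infty)$. Let $L\to\infty$. The Arzelà–Ascoli theorem gives a solution $\mathbb R\to[0,1]$. It cannot touch $0$ or $1$, because its derivative would have to vanish there. ∎

**Proof of Proposition 1.** The logistic function shows that $0$ is sustainable. By Lemma 2 and the monotonicity of $H_\gamma$, the sustainable set is an interval. The compactness argument in Lemma 2 shows that it is closed.

Suppose $\gamma\alpha_->1$. Then, for some $\delta>0$, any solution in $(0,1)$ satisfies $z'\le-\delta z$ near $-\infty$. This makes $z$ unbounded as $\ell\to-\infty$, a contradiction. By symmetry, $\gamma^*\le1/\alpha$. The last claim follows from Lemma 2 with $y\equiv1/2$. ∎

### A.2 Proof of Theorem 1

There is nothing to prove if $\gamma^*=0$. Fix a sustainable $\gamma>0$ and a solution $z:\mathbb R\to(0,1)$ of (2). By Proposition 1, $\alpha<\infty$. Put
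$$p=\frac1{1+\gamma},\qquad q=\frac{\gamma}{1+\gamma},\qquad \Delta=z(1-z)+az+b(1-z),\qquad x=zF_1+(1-z)F_0 .$$
Equation (2) gives
$$z'=z(1-z)-q\Delta,\qquad x'=pD\Delta .\tag{3}$$
Since $F_0<x<F_1$, the function $x$ is an increasing bijection from $\mathbb R$ to $(0,1)$.

Define positive functions $h_1$ and $h_0$ by
$$(\log h_1)'=-q\Big(z+\frac bz\Big),\qquad(\log h_0)'=q\Big(1-z+\frac a{1-z}\Big),\tag{4}$$
with $h_1(0)=z(0)$ and $h_0(0)=1-z(0)$. Both $h_1/h_0$ and $z/(r(1-z))$ have logarithmic derivative $-q\Delta/(z(1-z))$, and they agree at $0$. Hence, for a positive function $\nu$,
$$h_1=\nu z,\qquad h_0=\nu r(1-z).$$
For real $i,j>0$, define the penalty
$$\varphi_\theta(i,j)=(i+j)^\gamma h_\theta(\ell),\qquad\text{where } x(\ell)=\frac{i}{i+j}.$$

**Lemma 3.** *For all $i,j>0$ and all $t\in\mathbb R$,*
$$e^t\big[F_1(t)\,\partial_i\varphi_1+\bar F_1(t)\,\partial_j\varphi_1\big]+\big[F_0(t)\,\partial_i\varphi_0+\bar F_0(t)\,\partial_j\varphi_0\big]\le0.\tag{5}$$

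*Proof.* Functions written without an argument are evaluated at the $\ell$ associated with $(i,j)$. Put
$$A=z^2+b,\qquad B=r(1-z)^2+b,\qquad\kappa=\frac{\gamma\nu\,(i+j)^{\gamma-1}}{D\Delta}.$$
By (3) and (4), $(i+j)^{\gamma-1}dh_1/dx=-\kappa A$ and $(i+j)^{\gamma-1}dh_0/dx=\kappa B$. Therefore
$$\partial_j\varphi_1=\kappa Q,\quad\partial_i\varphi_1=\kappa(Q-A),\quad\partial_j\varphi_0=-\kappa T,\quad\partial_i\varphi_0=\kappa(B-T),$$
where $Q=xA+zD\Delta$ and $T=xB-r(1-z)D\Delta$. Expanding with $b=ra$ verifies
$$z\Delta=A(1-z)+(A-B)a,\qquad r(1-z)\Delta=Bz-(A-B)b .$$
Since $x+(1-z)D=F_1$ and $x-zD=F_0$, we obtain
$$Q=AF_1+(A-B)f_1,\qquad T=BF_0+(A-B)f_0 .$$

The left side of (5) is $\kappa G(t)$, where
$$G(t)=e^t\big(Q-AF_1(t)\big)+BF_0(t)-T .$$
We have $G(\ell)=0$ and $G'(t)=e^t(Q-M(t))$, where $M(t)=AF_1(t)+(A-B)f_1(t)$ and $M(\ell)=Q$. It thus suffices to show that $M\le Q$ to the left of $\ell$ and $M\ge Q$ to the right.

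First, $0<Q<A$. Indeed, $-r\le A-B\le z^2$, so
$$Q\ge bF_1-f_0=f_0(F_1/D-1)>0,$$
$$A-Q\ge(z^2+b)\bar F_1-z^2f_1\ge z^2\big((1+b)\bar F_1-f_1\big)>0,$$
where the last step uses Lemma 1.

Next, $M(-\infty)=0$ and $M(\infty)=A$. Almost everywhere, $M'(t)=f_1(t)[A+(A-B)(\log f_1)'(t)]$. The bracket is monotone in $t$, so $M$ changes direction at most once. If it rises and then falls, it is at least $A$ on the falling part. If it falls and then rises, it is at most $0$ on the falling part. In either case $\ell$ lies on the rising part, and the required inequalities follow. ∎

We now pass from derivatives to increments.

**Lemma 4.** *There are constants $K,m>0$ such that, with $\chi=e^{K/i+K/j}$ and $\Phi_\theta=\chi\varphi_\theta$, the following holds for both states and all $i,j\ge m$:*
$$\Phi_\theta(i+1,j)-\Phi_\theta(i,j)\le\chi\,\partial_i\varphi_\theta,\qquad\Phi_\theta(i,j+1)-\Phi_\theta(i,j)\le\chi\,\partial_j\varphi_\theta .$$
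*The right sides are evaluated at $(i,j)$.*

*Proof.* Call a positive function of $\ell$ *regular* if its logarithm is Lipschitz. Sums, products and quotients of regular functions are regular. Since $\alpha<\infty$, each $f_\theta$ is regular, and hence so are $F_\theta$ and $\bar F_\theta$. The function $D$ is regular because $D'/D=a-b$ is bounded. Thus $a$ and $b$ are regular.

Equation (2) gives $z'\le Cz-qb$. Integrating over a unit interval,
$$0<e^{-C}z(\ell+1)\le z(\ell)-q\int_0^1e^{-Cs}b(\ell+s)\,ds .$$
As $b$ is regular, $b/z$ is bounded. By symmetry, $a/(1-z)$ is bounded. It follows from (2) that $z$ and $1-z$ are regular, and therefore so are $\Delta$, $x$, $1-x$ and $x'$. By (4), $|(\log h_\theta)'|$ is bounded and regular.

Let $\xi=\log(x/(1-x))$. Its derivative $\xi'=x'/(x(1-x))$ is regular. It is also bounded away from zero. To see this, note that $x'\ge p(zf_1+(1-z)f_0)$. By Lemma 1, this is at least $cx$ for $\ell\le0$ and at least $c(1-x)$ for $\ell\ge0$.

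So $g_\theta=d\log h_\theta/d\xi$ is bounded, has constant sign, and has regular absolute value. It is therefore Lipschitz in $\ell$, and hence in $\xi$.

At the point $(i,j)$ we have $\xi=\log(i/j)$, so
$$\delta:=\partial_i\log\varphi_\theta=\frac{\gamma}{i+j}+\frac{g_\theta}{i}.$$
Consequently, for some $C_1\ge1$ and all $i,j\ge1$,
$$|\delta|\le \frac{C_1}{i},\qquad\log\frac{\varphi_\theta(i+1,j)}{\varphi_\theta(i,j)}\le\delta+\frac{C_1}{i^2}.$$
Take $m=2C_1$ and $K=2(C_1+C_1^2)$. For $i\ge m$ we have $|\delta|\le1/2$, and
$$\log\frac{\Phi_\theta(i+1,j)}{\Phi_\theta(i,j)}\le\delta+\frac{C_1}{i^2}-\frac K{2i^2}\le\delta-\delta^2\le\log(1+\delta).$$
This is the first inequality. The second is proved in the same way, with the same constants. ∎

Let $\mu_n$ be the probability that at least half of the first $n$ decisions are wrong.

**Lemma 5.** *In the setting of Theorem 1, $e_{n+1}\le\mu_n$ and $\mu_{2k}\le\mathbb P(W\ge k)\le2\mu_{2k}$.*

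*Proof.* Agent $n+1$ could follow the majority, which gives the first inequality. The second is immediate.

For the third, let $\tau$ be the date of the $k$th decision equal to $1$. Agent $n$ knows whether $\tau=n$, and she chooses $1$ only when she finds state $1$ at least as likely as state $0$. So $\mathbb P_0(\tau=n)\le\mathbb P_1(\tau=n)$. Summing over $n>2k$,
$$\mathbb P_0(W\ge k)=\mathbb P_0(\tau<\infty)\le\mathbb P_0(I_{2k}\ge k)+\mathbb P_1(I_{2k}<k)\le2\mu_{2k}.$$
The other state is symmetric. ∎

**Proof of Theorem 1.** Take $\gamma=\gamma^*$ and let $\Psi_n=\mathbb E[\Phi_\theta(I_n+m,J_n+m)]$, where $\theta$ is the true state.

Condition on everything agent $n+1$ observes other than her signal, and let $t$ be the resulting log-odds. This information includes the counts, and she chooses $1$ with probability $F_\theta(t)$ in state $\theta$. By Lemma 4, the conditional expected increment of $\Phi_\theta$ is at most $\chi/(1+e^t)$ times the left side of (5), evaluated at $(I_n+m,J_n+m)$. This is nonpositive, including for $t=\pm\infty$ by taking limits. Hence $\Psi_n\le\Psi_0$.

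By (4), $h_1$ is decreasing and $h_0$ is increasing. So whenever at least half of the first $n$ decisions are wrong,
$$\Phi_\theta(I_n+m,J_n+m)\ge n^\gamma h_\theta\big(x^{-1}(1/2)\big).$$
Markov's inequality gives $\mu_n\le Cn^{-\gamma}$, and Lemma 5 completes the proof. ∎

### A.3 Proof of Theorem 2

Agents now see only the counts. Let $\beta_n=\sum_{i+j=n}\min\{u,v\}$, where $(u,v)=w(i,j)$. Then
$$e_{n+1}=\frac12\sum_{i+j=n}\int\min\{uf_1,vf_0\}\ \ge\ \frac{\beta_n}2\int\min\{f_1,f_0\}.\tag{6}$$
Lemma 5 gives $\mathbb P(W\ge k)\ge e_{2k+1}$. Given Theorem 1, it therefore remains only to bound $\beta_n$ from below.

Keep the notation of Section A.2, for any sustainable $\gamma>0$. Define
$$Z(\ell)=\int_0^\ell z(t)\,dt,\qquad\eta(u,v)=\big(v\,e^{Z(\log(u/v))}\big)^p .$$

**Lemma 6.** *The sum $\sum_{i+j=n}\eta(w(i,j))$ is nondecreasing in $n$. In particular, it is at least $1$.*

*Proof.* Write $x_1=x$ and $x_0=1-x$. For $t\in\mathbb R$, define the linear functional
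$$\Lambda_t(U,V)=e^{Z(t)}\big[z(t)e^{-t}U+(1-z(t))V\big].$$
If $w$ has log-odds $\ell$, then
$$\Lambda_\ell(w)=\eta(w)^{1+\gamma},\qquad\Lambda_\ell(w^d)=x_d(\ell)\,\eta(w)^{1+\gamma}\quad(d=0,1).\tag{7}$$

The function
$$k_t(\rho)=\frac{\rho e^{-t}-1}{z(t)\rho e^{-t}+1-z(t)}$$
is increasing in $\rho>0$. The two identities in (3) give, respectively,
$$\frac d{dt}\log\Lambda_t(U,V)=-q\Delta(t)\,k_t(U/V),\qquad\gamma\frac d{dt}\log x_d(t)=q\Delta(t)\,k_t(\rho_d(t)).$$
So the logarithmic derivative of $t\mapsto x_d(t)^\gamma\Lambda_t(w^d)$ equals
$$q\Delta(t)\big[k_t(\rho_d(t))-k_t(\rho_d(\ell))\big].$$
Since $\rho_d$ is nondecreasing, this function of $t$ is minimized at $t=\ell$. Using (7) and raising to the power $p$,
$$x_d(\ell)\,\eta(w)\le x_d(t)^q\,\Lambda_t(w^d)^p\qquad\text{for every }t.\tag{8}$$

By (1), a vector at date $n+1$ has the form $w=\hat w^1+\check w^0$, where $\hat w$ and $\check w$ are vectors at date $n$. Let $t$, $\hat\ell$ and $\check\ell$ be their respective log-odds. By (8) and Hölder's inequality,
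$$\begin{aligned}x_1(\hat\ell)\eta(\hat w)+x_0(\check\ell)\eta(\check w)&\le x_1(t)^q\Lambda_t(\hat w^1)^p+x_0(t)^q\Lambda_t(\check w^0)^p\\&\le\big(\Lambda_t(\hat w^1)+\Lambda_t(\check w^0)\big)^p=\eta(w).\end{aligned}$$
The same holds at the two unanimous counts, with one term omitted. Sum over the counts at date $n+1$. Each date-$n$ vector appears on the left with total weight $x_1+x_0=1$. Finally, $\eta(1,1)=1$. ∎

Call the solution $z$ *separated* if, for some $s\in(0,1/2)$ and $L>0$, we have $z\ge s$ on $(-\infty,-L]$ and $z\le1-s$ on $[L,\infty)$.

**Lemma 7.** *If (2) has a separated solution for some $\gamma>0$, then $\beta_n\ge cn^{-\gamma}$.*

*Proof.* Separation gives $Z(\ell)\le s\ell+C$ for $\ell\le0$ and $Z(\ell)\le(1-s)\ell+C$ for $\ell\ge0$. Hence
$$\eta(u,v)\le C\min\{u,v\}^{sp}(u+v)^{(1-s)p}.$$

Group the counts at date $n$ into blocks $\mathcal B_k=\{(i,j):2^k\le1+\min\{i,j\}<2^{k+1}\}$. A block has at most $2^{k+1}$ elements and is empty if $2^k>n+1$. Reaching $\mathcal B_k$ requires at least $2^k-1$ mistakes in either state. Since $\gamma\le\gamma^*$, Theorem 1 gives $\sum_{\mathcal B_k}(u+v)\le C2^{-k\gamma}$.

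Apply Hölder's inequality with weights $q$, $sp$ and $(1-s)p$, and use $q=\gamma p$:
$$\sum_{\mathcal B_k}\eta\le C\,2^{kq}\,\beta_n^{sp}\,2^{-k\gamma(1-s)p}=C\,(2^{k\gamma}\beta_n)^{sp}.$$
Summing the geometric series and applying Lemma 6 gives $1\le C(n^\gamma\beta_n)^{sp}$. ∎

**Lemma 8.** *If $\gamma^*<1/\alpha$, then every solution $z:\mathbb R\to(0,1)$ of (2) at $\gamma^*$ is separated.*

*Proof.* Here $\alpha<\infty$ and $\gamma^*>0$. Choose $\gamma_1>\gamma^*$ and $s\in(0,1/2)$ with $s+\gamma_1\alpha<1$. By Lemma 1, there is $L$ such that, for all $\gamma\le\gamma_1$,
$$H_\gamma(\ell,s)>0\ \text{ for }\ell\le-L,\qquad H_\gamma(\ell,1-s)>0\ \text{ for }\ell\ge L.\tag{9}$$

Suppose $z(\ell_0)<s$ for some $\ell_0\le-L$. Let $y$ solve (2) at $\gamma^*$ with $y(\ell_0)=s$. Then $z<y<1$ on $[\ell_0,\infty)$.

We claim that $y(\ell_1)>1-s$ for some $\ell_1\ge L$. Otherwise $R=(1-z)/(1-y)$ lies in $(1,1/s]$ on $[L,\infty)$. By (2),
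$$(1+\gamma^*)(\log R)'=(y-z)\Big(1-\frac{\gamma^*a}{(1-y)(1-z)}\Big).$$
Since $a\to0$, the right side is eventually at least $(y-z)/2\ge s(R-1)/2$. This forces $R\to\infty$, a contradiction.

Now take $\gamma\in(\gamma^*,\gamma_1)$ close to $\gamma^*$. By continuous dependence, the solution for $\gamma$ starting from $(\ell_0,s)$ stays in $(0,1)$ up to $\ell_1$ and exceeds $1-s$ there. By (9), it stays in $(1-s,1)$ afterwards. Extend it to the left of $\ell_0$ by the constant $s$. By (9) and Lemma 2, $\gamma$ is sustainable, which contradicts the definition of $\gamma^*$.

So $z\ge s$ on $(-\infty,-L]$. The other bound follows by symmetry. ∎

**Proof of Theorem 2.** If $\gamma^*<1/\alpha$, Lemmas 7 and 8 give $\beta_n\ge cn^{-\gamma^*}$, as required.

Suppose instead that $\gamma^*=1/\alpha$, allowing $\alpha=\infty$. By symmetry, assume $\alpha=\alpha_-$. Let $(u_n,v_n)=w(0,n)$, with log-odds $\ell_n$. Then
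$$u_{n+1}=u_n\bar F_1(\ell_n),\qquad v_{n+1}=v_n\bar F_0(\ell_n).$$
Since $u_nF_1(\ell_n)\ge v_nF_0(\ell_n)$, the difference $v_n-u_n$ is nondecreasing. Hence $u_n\le v_n$ and $v_n\ge D(0)$ for $n\ge1$.

Fix $0<\alpha'<\alpha$. Then $F_1(\ell_n)\le Ce^{\alpha'\ell_n}\le Cu_n^{\alpha'}$, and also $F_1(\ell_n)\le F_1(0)<1$. These bounds give
$$u_{n+1}^{-\alpha'}\le u_n^{-\alpha'}\big(1+CF_1(\ell_n)\big)\le u_n^{-\alpha'}+C .$$
So $\beta_n\ge u_n\ge cn^{-1/\alpha'}$. Letting $\alpha'\uparrow\alpha$ completes the proof. ∎

### A.4 Proofs for Section 4

**Proof of Corollary 1.** With $\pi=e^\ell/(1+e^\ell)$ and a normalizing constant $C_\alpha$, Beta signals have
$$f_1=C_\alpha\pi^\alpha(1-\pi)^{\alpha+1},\qquad f_0=C_\alpha\pi^{\alpha+1}(1-\pi)^\alpha,\qquad D=\frac{C_\alpha}{\alpha}\pi^\alpha(1-\pi)^\alpha .$$
The formula for $D$ is checked by differentiation. Thus $a+b=\alpha$, and $z\equiv1/2$ is a separated solution of (2) at $\gamma=1/(2\alpha)$. So $\gamma^*\ge1/(2\alpha)$. Lemma 7 and (6) give $e_n\ge cn^{-1/(2\alpha)}$, while Theorem 1 gives $e_n\le Cn^{-\gamma^*}$. Both claims follow. ∎

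**Proof of Corollary 2.** Theorem 2 decides the convergence of $\sum e_n$ when $\gamma^*\ne1$. If $\gamma^*=1$ and $\alpha\ne1$, then $\gamma^*<1/\alpha$, so $e_n\ge c/n$. The last claim follows from Corollary 1. ∎

**Proof of Proposition 2.** We may assume $\gamma>0$. For $L>2$, let
$$f_1(\ell)=c_L\exp\big(-\ell/2-|\ell|/2-\alpha\max\{|\ell|-L,0\}\big),$$
where $c_L$ makes $f_1$ a density. Then $f_0(\ell)=e^\ell f_1(\ell)=f_1(-\ell)$ is also a density. This signal is log-concave and has the required tails.

For $\ell\le-L/2$, we have $D\ge(1-e^{-L/2})F_1$. Lemma 1 then gives $a\le\alpha/(1-e^{-L/2})$, and $b\le e^{-L/2}a$. For $-L/2\le\ell\le0$, we have $f_1=c_L$ and
$$D\ge c_L\int_{-L}^{-L/2}(1-e^t)\,dt\ge c_L(L/2-1),$$
so $b\le a\le1/(L/2-1)$.

Hence, as $L\to\infty$, we have $a\le\alpha+o(1)$ and $b=o(1)$ uniformly on $\ell\le0$. The mirror statements hold on $\ell\ge0$, and $a,b\to0$ uniformly on bounded sets.

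Choose $s\in(0,1/2)$ with $s<1-\gamma\alpha$. Let $y$ be the solution of $2(1+\gamma)y'=y(1-y)$ with $y(0)=1/2$, truncated to the range $[s,1-s]$. The interval on which $y$ is nonconstant is bounded and does not depend on $L$. The estimates above therefore give $y'\le H_\gamma(\ell,y)$ on all three pieces once $L$ is large. By Lemma 2, $\gamma$ is sustainable. ∎
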